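\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{prop}{\bf Proposition}
\newtheorem{thm}{\bf Theorem}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Jacobi matrices on trees and a two term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Szwarc's theorem that a Jacobi matrix on a tree with one end has defect indices at most 1, and of his criteria for essential selfadjointness. The eigenvalue equation is replaced by an equivalent two term recurrence, which is solved by multiplying along paths. His theorems on zeros of polynomials and on nonnegativity follow from the same recurrence.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to simplify the theory of Jacobi matrices on trees with one end at infinity. For a classical Jacobi matrix, with $\lambda_n>0$, $\beta_n\in\mathbb R$ and $\lambda_{-1}=0$, the eigenvalue equation reads
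$$zv(n)=\lambda_nv(n+1)+\beta_nv(n)+\lambda_{n-1}v(n-1),\qquad n\ge 0.$$
Starting from $v(0)=1$ one solves it step by step and obtains the orthonormal polynomials $v(n)=p_n(z)$. Thus the defect indices are at most 1. By Carleman's theorem they vanish when $\sum\lambda_n^{-1}=\infty$ (see \cite{akh}).

Kazun and Szwarc \cite{ksz} proved that on a homogeneous branching tree with one end, a Jacobi matrix whose coefficients depend only on the level is always essentially selfadjoint. Szwarc \cite{sz} then allowed arbitrary coefficients and arbitrary finite branching. His main result is that for nonreal $z$ the eigenvalue equation has a nowhere vanishing solution, unique up to a factor, so that the defect indices are again at most 1. It comes with two criteria for essential selfadjointness: a Carleman condition, and a comparison with the classical matrix on an infinite path.

The difficulty is that the equation cannot be solved step by step from a single vertex. In \cite{sz} the solution is built by gluing rescaled solutions on finite subtrees, with the help of two nonvanishing lemmas. The Carleman condition is derived from a second solution, its square summability (obtained by a perturbation argument), and a Wronskian identity. The comparison theorem uses a lemma on signs and a classical indeterminacy criterion.

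We compute the ratios of neighbouring values of the solution instead of the values themselves. The ratios \emph{can} be found step by step. Existence, uniqueness and nonvanishing then follow at once (Proposition 1), and both criteria are read off from the imaginary part of the recursion for the ratios (Theorem 3). None of the tools listed in the previous paragraph is needed. The whole proof of the main result consists of Lemma 1, Proposition 1 and Theorem 3, and it quotes only von Neumann's basic facts on defect indices.

The recursion for the ratios is not new. It is Gaussian elimination starting from the leaves \cite{par,jt}, and it is the usual recursion for Green functions on trees \cite{aat}. On finite trees the ratios also appear as branched continued fractions \cite{sp} and as Dirichlet-to-Neumann maps \cite{bfs}. Our argument for the Carleman condition adapts the classical one based on the Christoffel--Darboux formula. That condition is also a case of Sadel's criterion for one-channel operators \cite[Proposition 1.1]{sad}, whose eigenvalue equation he treats by $2\times2$ transfer matrices. What we add is the observation that this one scalar recursion yields all seven theorems of \cite{sz}, each in a few lines.

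In Section 3, which is not used later, we apply it to the polynomials of \cite{sz} and to the spectra of finite truncations. Section 4 deals with selfadjointness. In Section 5 we characterize nonnegative matrices by the existence of a positive solution. In \cite{sz}, and in the Allegretto--Piepenbrink theorem for general graphs \cite{hk,kpp}, such a solution is obtained as a limit. Here it is given at each vertex by a finite product.

\section{Definitions and the basic recurrence}
Let $\Gamma$ be a tree whose vertices have levels $\ell(x)\in\{0,1,2,\ldots\}$. A vertex $x$ has exactly one neighbour $x'$ on level $\ell(x)+1$. Its other neighbours form a finite set $N_x$ on level $\ell(x)-1$, which is empty if $\ell(x)=0$. Define the finite sets
$$\Gamma_x=\{x\}\cup\bigcup_{y\in N_x}\Gamma_y,\qquad \Gamma_x'=\Gamma_x\cup\{x'\}.$$
Throughout, $x_0$ is an arbitrary vertex on level $0$ and $x_{n+1}=x_n'$. Since $\Gamma$ is connected, the sets $\Gamma_{x_n}$ increase to $\Gamma$.

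Given $\lambda_x>0$ and $\beta_x\in\mathbb R$, put for any function $v$ on $\Gamma$
$$Jv(x)=\lambda_xv(x')+\beta_xv(x)+\sum_{y\in N_x}\lambda_yv(y).$$
As an operator in $\ell^2(\Gamma)$, the Jacobi matrix $J$ is taken on the space $\mathcal F(\Gamma)$ of finitely supported functions, where it is symmetric. We write $\delta_x$ for the indicator of $\{x\}$ and $J_x$ for the submatrix of $J$ indexed by $\Gamma_x$.

For $z\in\mathbb C$ define numbers $r_x=r_x(z)$, level by level, by
\begin{equation}\label{r}
r_x=z-\beta_x-\sum_{y\in N_x}\frac{\lambda_y^2}{r_y}.
\end{equation}
Thus $r_x$ is defined provided $r_y\ne0$ for all $y\in\Gamma_x\setminus\{x\}$. Call $z$ \emph{regular} if the recursion never produces the value $0$.

\begin{lemma}
Every nonreal $z$ is regular, and $\im r_x$ has the sign of $\im z$.
\end{lemma}
\begin{proof}
This follows by induction on the level from
\begin{equation}\label{im}
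\im r_x=\im z+\sum_{y\in N_x}\frac{\lambda_y^2}{|r_y|^2}\,\im r_y .
\end{equation}
\end{proof}

For nonreal $z$ the second part of the next statement is \cite[Corollary 2]{sz}.

\begin{prop}
Let $z$ be regular. Then $Jv=zv$ if and only if
\begin{equation}\label{two}
\lambda_xv(x')=r_xv(x),\qquad x\in\Gamma .
\end{equation}
Hence there is exactly one solution $v_z$ with $v_z(x_0)=1$. It vanishes nowhere, and every solution is a multiple of it.
\end{prop}
\begin{proof}
Put $Rv(x)=r_xv(x)-\lambda_xv(x')$. As $y'=x$ for $y\in N_x$, formula (\ref{r}) gives
\begin{equation}\label{fact}
zv(x)-Jv(x)=Rv(x)-\sum_{y\in N_x}\frac{\lambda_y}{r_y}\,Rv(y).
\end{equation}
So $Rv=0$ implies $Jv=zv$, and the converse follows by induction on the level. Equation (\ref{two}) prescribes a nonzero ratio of the values of $v$ across each edge. Every vertex is joined to $x_0$ by exactly one path, so the solutions are obtained by choosing $v(x_0)$ freely and multiplying these ratios along the paths.
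\end{proof}

\noindent{\bf Remark.} The identity (\ref{fact}) at a vertex $x$ does not require $z$ to be regular. It holds as soon as $r_x$ is defined.

\section{Zeros of the associated polynomials}
We now regard $r_x$ as a rational function of $z$. The following partial fraction argument is a familiar one for finite trees (cf.\ \cite{du,sp}).

\begin{lemma}
For every $x$ there are $k\ge0$, real $s_1<\dots<s_k$ and $c_1,\ldots,c_k>0$ such that
\begin{equation}\label{pf}
r_x(z)=z-\beta_x-\sum_{j=1}^k\frac{c_j}{z-s_j}.
\end{equation}
The set of poles of $r_x$ is the union of the sets of zeros of $r_y$, $y\in N_x$. The function $r_x$ has exactly $k+1$ zeros. They are real and simple, and satisfy
$$t_0<s_1<t_1<\dots<s_k<t_k.$$
\end{lemma}
\begin{proof}
Suppose (\ref{pf}) holds at $x$. On each of the $k+1$ intervals into which the poles cut $\mathbb R$, the function $r_x$ has positive derivative and runs from $-\infty$ to $+\infty$. This gives the zeros $t_j$. There are no others, because the numerator of $r_x$ has degree $k+1$. As $1/r_x$ vanishes at infinity,
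$$\frac1{r_x(z)}=\sum_{j=0}^k\frac{a_j}{z-t_j},\qquad \frac1{a_j}=\frac{dr_x}{dz}(t_j)>0 .$$
Now use induction on the level. Inserting these expansions of $1/r_y$, $y\in N_x$, into (\ref{r}) gives (\ref{pf}) at $x$. No pole cancels, since all the coefficients have the same sign.
\end{proof}

Let $A_x=\prod_j(z-t_j)$ and $B_x=\prod_j(z-s_j)$. By Lemma 2,
\begin{equation}\label{lcm}
r_x=A_x/B_x,\qquad B_x={\rm LCM}\{A_y:\ y\in N_x\},
\end{equation}
where $B_x=1$ if $N_x=\emptyset$. For $t\in\Gamma_x'$ and nonreal $z$ put
$$P_{x,t}(z)=B_x(z)\,\frac{v_z(t)}{v_z(x)}.$$
By (\ref{two}) we have $P_{x,x}=B_x$ and $P_{x,x'}=A_x/\lambda_x$. So $t\mapsto P_{x,t}(z)$ is the solution normalized by $P_{x,x}={\rm LCM}\{P_{y,x}:y\in N_x\}$, which is the definition used in \cite{sz}. The next two theorems contain Proposition 1 and Theorems 1 and 2 of that paper.

\begin{thm}
Each $P_{x,t}$ is a real polynomial with positive leading coefficient and only real zeros. It is divisible by $P_{y,t}$ whenever $y\in\Gamma_x$ and $t\in\Gamma_y'$. The zeros of $P_{x,x}$ and $P_{x,x'}$ are simple and strictly interlace, and $\deg P_{x,x'}=\deg P_{x,x}+1$.
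\end{thm}
\begin{proof}
The zeros of $P_{x,x}$ and $P_{x,x'}$ are described by Lemma 2. For $y\in N_x$ and $t\in\Gamma_y'$ we have $v_z(t)/v_z(x)=P_{y,t}/P_{y,x}$, that is,
$$P_{x,t}=\lambda_y\,\frac{B_x}{A_y}\,P_{y,t}.$$
By (\ref{lcm}) the quotient $B_x/A_y$ is a monic polynomial with only real zeros. Induction on the level of $x$ finishes the proof.
\end{proof}

\begin{thm}
We have
$$\det(zI-J_x)=A_x\prod_{y\in\Gamma_x}Q_y,\qquad\text{where}\quad Q_y=\frac1{B_y}\prod_{t\in N_y}A_t .$$
In particular $s$ is an eigenvalue of $J_x$ if and only if $P_{x,x'}(s)=0$, or $P_{y_1,y}(s)=P_{y_2,y}(s)=0$ for some $y\in\Gamma_x$ and distinct $y_1,y_2\in N_y$.
\end{thm}
\begin{proof}
Let $z$ be nonreal and order $\Gamma_x$ by level. Applied to functions supported in $\Gamma_x$, formula (\ref{fact}) writes $zI-J_x$ as a product of two triangular matrices, with diagonal entries $1$ and $r_y$, respectively. So the determinant is $\prod_{y\in\Gamma_x}A_y/B_y$, which is the stated product. By (\ref{lcm}), $Q_y$ is a polynomial. Since each $A_t$ has simple zeros, $Q_y$ vanishes exactly where at least two of the $A_t$, $t\in N_y$, vanish.
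\end{proof}

\noindent{\bf Remark.} For real $z$ the equation $Jv=zv$ may have no nonzero solution \cite[Proposition 5]{sz}. This can happen for at most countably many $z$, since a number that is not a zero of any $A_x$ is regular.

\section{Defect indices and criteria for selfadjointness}
We use the following facts \cite[Sections VIII.2 and X.1]{rs}. For a densely defined symmetric operator $T$, the number $\dim\ker(T^*-zI)$ is constant on each of the half-planes $\im z>0$ and $\im z<0$. Its two values are the defect indices, and $T$ is essentially selfadjoint exactly when both are zero.

We can now prove the main result. Part (i) is \cite[Proposition 2 and Corollary 4]{sz}, while (ii) and (iii) are Theorems 6 and 4 there.

\begin{thm}
Let $J$ be a Jacobi matrix on $\Gamma$.
\begin{enumerate}
\item[(i)] Let $z$ be nonreal. The defect indices of $J$ are $(1,1)$ if $v_z\in\ell^2(\Gamma)$, and $(0,0)$ otherwise.
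\item[(ii)] If $\sum_n\lambda_{x_n}^{-1}=\infty$, then $J$ is essentially selfadjoint.
\item[(iii)] Let $\beta_x\equiv0$. If the classical Jacobi matrix with $\lambda_n=\lambda_{x_n}$ and $\beta_n\equiv0$ is essentially selfadjoint, then so is $J$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Testing against the functions $\delta_x$ shows that $\ker(J^*-zI)$ consists of the square summable solutions of $Jv=zv$. By Proposition 1 all solutions are multiples of $v_z$. The two indices agree because $v_{\bar z}=\overline{v_z}$.

In the rest of the proof $z=i$ and $v=v_i$. By (\ref{two}),
\begin{equation}\label{abs}
|r_x|\,|v(x)|=\lambda_x|v(x')|,\qquad \frac{\lambda_y}{|r_y|}\,|v(x)|=|v(y)|\quad (y\in N_x).
\end{equation}

(ii) Multiply (\ref{im}) by $|v(x)|^2$. For the positive function $F(x)=|v(x)|^2\im r_x$ we get
$$F(x)=|v(x)|^2+\sum_{y\in N_x}F(y).$$
Hence $F$ increases along the path $\{x_n\}$, and
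$$1=F(x_0)\le F(x_n)\le |r_{x_n}|\,|v(x_n)|^2=\lambda_{x_n}|v(x_n)|\,|v(x_{n+1})| .$$
Dividing by $\lambda_{x_n}$, summing and using the Cauchy--Schwarz inequality gives
$$\sum_{n=0}^\infty\frac1{\lambda_{x_n}}\le\sum_{n=0}^\infty|v(x_n)|^2 .$$
Thus $v\notin\ell^2(\Gamma)$, and (i) applies.

(iii) By (\ref{r}) every $r_x$ is now purely imaginary, so $\im r_x=|r_x|$. Multiply (\ref{im}) by $|v(x)|$. In view of (\ref{abs}) we get
$$\lambda_x|v(x')|=|v(x)|+\sum_{y\in N_x}\lambda_y|v(y)| .$$
The path $\{x_n\}$ is itself a tree of the kind we consider. Its solution $p$, with $z=i$ and $p(x_0)=1$, satisfies the same relation at $x=x_n$, without the terms off the path. By induction $|p(x_n)|\le|v(x_n)|$ for all $n$. By (i) for the path, $p$ is not square summable. Hence neither is $v$.
\end{proof}

The indices $(1,1)$ occur on every tree \cite[Theorem 3]{sz}. In fact it is enough to adjust the coefficients along one path.

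\begin{thm}
Let all $\beta_x$, and all $\lambda_x$ with $x$ off the path $\{x_n\}$, be given. Then the numbers $\lambda_{x_n}$ can be chosen so that $J$ is not essentially selfadjoint.
\end{thm}
\begin{proof}
Let $z=i$, $v=v_i$ and $D_n=\Gamma_{x_{n+1}}\setminus\Gamma_{x_n}$. We have $v(x_{n+1})=r_{x_n}v(x_n)/\lambda_{x_n}$, and the numerator does not involve $\lambda_{x_k}$ for $k\ge n$. The other values of $v$ on $D_n$ arise from $v(x_{n+1})$ through factors $\lambda_y/r_y$ with $\Gamma_y$ disjoint from the path, and these factors are given. So $v|_{D_n}$ is $\lambda_{x_n}^{-1}$ times a function independent of $\lambda_{x_k}$, $k\ge n$. Choose $\lambda_{x_0},\lambda_{x_1},\ldots$ in turn so large that $\|v|_{D_n}\|\le2^{-n}$. Then $v\in\ell^2(\Gamma)$.
\end{proof}

The next statement is \cite[Theorem 5 and Proposition 3]{sz}. It is no longer needed for the Carleman condition, but it too has a direct proof.

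\begin{thm}
Suppose that $J$ is not essentially selfadjoint and $z$ is nonreal. If $Ju(x)=zu(x)$ for all $x\ne x_0$, then $u\in\ell^2(\Gamma)$.
\end{thm}
\begin{proof}
Write $zu-Ju=c\,\delta_{x_0}$. Choose $k_n$ so that $u-k_nv_z$ vanishes at $x_{n+1}$. The restriction $f_n$ of this function to $\Gamma_{x_n}$ satisfies $(zI-J_{x_n})f_n=c\,\delta_{x_0}$. As $J_{x_n}$ is Hermitian, $\|f_n\|\le C:=|c|/|\im z|$. Evaluating at $x_0$ gives $|k_n|\le C+|u(x_0)|$. Therefore
$$\|u|_{\Gamma_{x_n}}\|\le C+(C+|u(x_0)|)\,\|v_z\|$$
for all $n$, and the right hand side is finite by Theorem 3(i).
\end{proof}

\section{Nonnegative matrices}
The recursion (\ref{r}) at $z=0$ decides whether $J$ is nonnegative. The equivalence of (a), (c) and (d) below is \cite[Theorem 7]{sz}. The step from (d) to (a) is the usual ground state representation, essentially as in \cite{sz,hk}. The simplification lies in passing from (a) to (c) through (b).

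\begin{thm}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $(Jf,f)\ge0$ for all $f\in\mathcal F(\Gamma)$.
\item[(b)] The number $0$ is regular and $r_x(0)<0$ for all $x$.
\item[(c)] There is a positive function $m$ on $\Gamma$ with
\begin{equation}\label{m}
\beta_xm(x)=\lambda_xm(x')+\sum_{y\in N_x}\lambda_ym(y),\qquad x\in\Gamma .
\end{equation}
\item[(d)] There is a positive function $m$ satisfying (\ref{m}) with $\ge$ in place of equality.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Let $z=0$ and assume inductively that $r_y<0$ for $y\in\Gamma_x\setminus\{x\}$. Define $f$, supported in $\Gamma_x$, by $f(x)=1$ and $f(y)=\lambda_yf(y')/r_y$ for $y\in\Gamma_x\setminus\{x\}$. On $\Gamma_x$ we have $Rf=r_x\delta_x$, hence $Jf=-r_x\delta_x$ there by (\ref{fact}). Thus $(Jf,f)=-r_x$, while $(Jf,\delta_{x'})=\lambda_x$. The Cauchy--Schwarz inequality for the nonnegative form of $J$ gives
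$$0<\lambda_x^2\le -r_x\,(J\delta_{x'},\delta_{x'}),$$
so $r_x<0$.

(b)$\Rightarrow$(c). By (\ref{two}) the solution $v_0$ is real and changes sign across every edge. So $m(x)=(-1)^{\ell(x)}v_0(x)$ is positive, and $Jv_0=0$ becomes (\ref{m}).

Clearly (c) implies (d). If (d) holds, then for $f\in\mathcal F(\Gamma)$
\begin{align*}
(Jf,f)&=\sum_x\beta_x|f(x)|^2+2\re\sum_x\lambda_xf(x')\overline{f(x)}\\
&\ge\sum_x\lambda_xm(x)m(x')\left|\frac{f(x)}{m(x)}+\frac{f(x')}{m(x')}\right|^2\ge0 .
\end{align*}
Indeed, after expanding the squares the mixed terms agree, and the coefficient of $|f(x)|^2$ is the right hand side of (\ref{m}) divided by $m(x)$, which is at most $\beta_x$.
\end{proof}

\end{document}
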